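\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Talg}{\mathcal T^{\mathrm{alg}}}
\newcommand{\g}{\mathbf g}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
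\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pr}{pr}

\title{The Milnor fibration as a space of places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a regular function on a complex variety with arbitrary singularities we attach a compact space of places with phases, defined without resolution of singularities. We prove that this space is homeomorphic to the Milnor fibration. It is the quotient of a space of angular components by powers of $\R_{>0}$, and it carries a measure whose total mass is the motivic Milnor fibre. This removes the normal crossing hypothesis from a theorem of Campesato, Fichou and Parusi\'nski.

On this space the geometric monodromy is given by a canonical flow that commutes with all morphisms. As an application, we construct on any singular germ a geometric monodromy whose $m$-th iterate has no fixed point unless some arc has contact order $m$.
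\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}
Let $f$ be a regular function on a complex variety $X$, vanishing at a point $x_0$. By Milnor \cite{Mil} and L\^e \cite{Le77}, $f$ restricts to a locally trivial fibration over a small circle inside a small ball around $x_0$. This is the topological Milnor fibration. Its counterpart in a Grothendieck ring of varieties is the motivic Milnor fibre of Denef and Loeser \cite{DL}.

Campesato, Fichou and Parusi\'nski \cite{CFP} ask for one geometric object that carries both. They give one when $X=M$ is nonsingular and $D=f^{-1}(0)$ has simple normal crossings. Their Theorem A has three parts.
\begin{itemize}[nosep]
\item The Kato--Nakayama space $M^{\log}$ \cite{KN}, restricted to $D$, is A'Campo's first model \cite{AC} of the Milnor fibration.
\item An algebraic version $M^{\mathrm{alog}}$ reduces to the motivic Milnor fibre.
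\item The first space is the stratumwise quotient of the second by powers of $\R_{>0}$.
\end{itemize}
For a general function these spaces depend on a resolution. It is shown in \cite{CFP} that the homotopy type does not, and a construction that avoids resolution is left open. The monodromy is obtained on a second, larger model.

We give a construction that needs no resolution and no assumption on the singularities of $X$ or $f$. The resulting space is homeomorphic to the Milnor fibration and carries the monodromy itself.

Several earlier works are close to ours. Nakayama and Ogus \cite{NO} prove that proper, exact, log smooth families give fibre bundles of Kato--Nakayama spaces. Achinger and Talpo \cite{AT} make the nearby fibre of any variety functorial as a homotopy type over the circle. Hubbard, Papadopol and Veselov \cite{HPV} show that a certain infinite tower of real oriented blowings-up of a surface, arising from a H\'enon map, has a manifold as its limit. We use the same idea of passing to the limit. Valuative compactifications without phases are studied in \cite{Poi}. Our formula for the flow extends those given on normal crossing models in \cite{AC,Cau,FP}. On the motivic side, the resolution-free theory is due to Nicaise--Sebag, Hrushovski--Kazhdan, Hrushovski--Loeser and Nicaise--Payne \cite{NS,HK,HL,NP}.

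\subsection{Set-up}\label{ss:setup}
Fix a countable algebraically closed field $k\subset\C$. Any complex variety with a regular function is defined over such a field. Let $X\subset\PP^b_k\times\A^n_k$ be a reduced closed subvariety, let $x=(x_1,\dots,x_n):X\to\A^n$ be the projection, and set $C=x^{-1}(0)$. Let $f\in\OO(X)$ vanish on $C$, and set $U=X\setminus f^{-1}(0)$. The \emph{Milnor fibration} is
\[
f/|f|:\;T_{\eps,\delta}=\{u\in X(\C):|x(u)|\le\eps,\ |f(u)|=\delta\}\longrightarrow S^1,\qquad 0<\delta\ll\eps\ll1 .
\]
For $b=0$ this is the Milnor fibration at a point. For $x=f$ it is the nearby fibration of a projective degeneration.

A \emph{phased place} is a quadruple $p=(\xi,O,\res,\varphi)$, where
\begin{itemize}[nosep]
\item $\xi$ is a point of the $k$-scheme $U$, called the \emph{support} of $p$;
\item $O\supset k$ is a valuation ring of $k(\xi)$ whose maximal ideal contains $x_1,\dots,x_n$, and such that $O[1/f]=k(\xi)$;
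\item $\res:O\to\C$ is a morphism of $k$-algebras whose kernel is the maximal ideal;
\item $\varphi:k(\xi)^*\to S^1$ is a group morphism equal to $\res/|\res|$ on $O^*$.
\end{itemize}
The formula $v(g)=\sup\{a/a':g^{a'}/f^a\in O,\ a'\ge1\}$ defines a real valuation $v=v_p$ on $k(\xi)$ with $v(f)=1$. We write $\T$ for the set of phased places and put $\sign f(p)=\varphi(f)$. In \S\ref{ss:places} we make $\T$ a compact metrizable space. Replacing $\varphi$ by a morphism $\Phi:k(\xi)^*\to\C^*$ equal to $\res$ on $O^*$, we obtain a set $\Talg$, with the map $f^{\mathrm{alg}}=\Phi(f)$ to $\C^*$.

\subsection{Outline of the paper and main results}
Our main theorem extends the three parts of \cite[Theorem A]{CFP} to this set-up.

\begin{thmx}\label{thm:A}
\begin{enumerate}[label=(\roman*),nosep]
\item There is a homeomorphism $\T\to T_{\eps,\delta}$ that takes $\sign f$ to $f/|f|$. It takes the open set $\{\min_j v(x_j)>0\}$ onto $\{|x|<\eps\}$. Given finitely many closed $k$-subvarieties $Z\subset U$, it can be chosen to take the places supported in each $Z$ onto $Z\cap T_{\eps,\delta}$.
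\item The constructible subsets of $\T$ carry a finitely additive measure $\vol$ with values in $K_0^{\hat\mu}(\Var_k)$, and $\vol(\T)$ is the motivic Milnor fibre. If $U$ is nonsingular and irreducible, then $\vol(\T)$ is the reduction, in the sense of \cite{CFP}, of the image of $\Talg$ in $M^{\mathrm{alog}}$, for every model $M$ of $U$.
\item The map $\sign f:\T\to S^1$ is obtained from $f^{\mathrm{alg}}:\Talg\to\C^*$ by dividing the source by the groups $\Hom(k(\xi)^*/O^*,\R_{>0})$ and the target by $\R_{>0}$.
\end{enumerate}
\end{thmx}

Models are defined in \S\ref{ss:models} and constructible sets in Section \ref{sec:mot}. The new content of the theorem is (i). Part (ii) transports the motivic volume of \cite{HK,NP} to $\T$, and (iii) is formal. The countability of $k$ cannot be dropped, see Remark \ref{rmk:count}. The homeomorphism in (i) is not canonical, but the monodromy is.

\begin{thmx}\label{thm:B}
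The formula $h_\lambda(\xi,O,\res,\varphi)=(\xi,O,\res,e^{\ii\lambda v}\varphi)$ defines a continuous flow on $\T$ that lifts the rotation of $S^1$. Hence $h_{2\pi}$ induces a geometric monodromy of the Milnor fibration. Moreover:
\begin{enumerate}[label=(\roman*),nosep]
\item A $k$-morphism $\phi$ from a neighbourhood of $C'$ in $X'$ to $X$, with $\phi(C')\subset C$ and $f\circ\phi=f'$, induces functorially a continuous map $\T'\to\T$ over $S^1$ that commutes with the flows.
\item For $m\ge1$, the map $h_{2\pi}^m$ has a fixed point in $\{\min_jv(x_j)>0\}$ if and only if there is an arc $\gamma\in X(\C[[s]])$ with $\gamma(0)\in C$ and $\ord_sf(\gamma)=m$.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{thm:C}
Let $f:(X,x_0)\to(\C,0)$ be a regular function on any complex variety. The closed Milnor fibre has a geometric monodromy $h$ such that, for every $m\ge1$, the map $h^m$ has no fixed point unless $\ord_sf(\gamma)=m$ for some formal arc $\gamma$ through $x_0$. In particular, if $f\in\mathfrak m_{x_0}^\nu$, then none of $h,h^2,\dots,h^{\nu-1}$ has a fixed point.
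\end{thmx}

For $\nu=2$, the last assertion is due to L\^e \cite{Le75} when $X$ is nonsingular, and to Gim\'enez Conejero, L\^e and Nu\~no-Ballesteros \cite{GLN} for any analytic space. For nonsingular $X$, Theorem \ref{thm:C} is implicit in \cite{AC}. We treat only algebraic functions, and we do not address the conjectures of \cite{CFP} on finer Grothendieck rings.

In Section \ref{sec:places} we realise $\T$ as the boundary of a compactification $\hW$ of a Milnor tube. The aim is then to show that $\hW$ is a product. In Section \ref{sec:strata} we treat one nonsingular stratum of $U$ at a time, using normal crossing models and M.~Brown's theorem on inverse limits. When $U$ is singular, no blowing-up inside $f^{-1}(0)$ produces normal crossings. We deal with this in Section \ref{sec:sing} by mapping a product onto the part of $\hW$ where $\sign f=1$, and shrinking the fibres of this map. In Section \ref{sec:top} we extend the flow to $\hW$ and prove the topological statements. Section \ref{sec:mot} contains the motivic ones.

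\subsection{Notation}
Topological statements about a $k$-variety refer to its complex points. For a tuple $\g=(g_1,\dots,g_l)$ we write $|\g|$ for its Hermitian norm, $[\g]=\g/|\g|$ and $v(\g)=\min_jv(g_j)$. We set $\res(g)=\infty$ for $g\notin O$. For $Z\subset U$, the set of places supported in $Z$ is $\T_Z$. A superscript $+$ denotes the part of a space where $\sign f=1$. Manifolds may have boundary.

\section{The space of phased places}\label{sec:places}

\subsection{Rows and models}\label{ss:models}
A \emph{row} is a tuple $\g$ of sections of some $\OO_X(d)$, defined over $k$, with no common zero on $U$. For the Fubini--Study metric, $[\g]$ is a section over $U$ of the unit sphere bundle $\mathbb S_\g\to X$ of $\OO_X(d)^l$. There are countably many rows, and we enumerate them. Let $\widehat X$ be the closure of $U$ in the fibre product of all the $\mathbb S_\g$ over $X$. It is metrizable and proper over $X$, and it equals $U$ above $U$. The row $(f)$ extends $\sign f=f/|f|$ to $\widehat X$. Let $\widehat X_C$ be the part of $\widehat X$ above $C$.

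Let $S\subset U$ be a nonsingular irreducible locally closed $k$-subvariety, with closure $\overline S$ in $X$. A \emph{model} of $S$ is a projective $k$-morphism $M\to\overline S$ that is an isomorphism over $S$, such that $M$ is nonsingular, $D=f^{-1}(0)$ has simple normal crossings, and $(x_1,\dots,x_n)\OO_M$ is invertible. The space $M^{\log}$ is obtained from $M$ by taking polar coordinates in the local equations $z_j$ of the components of $D$.

By Hironaka's theorem, models exist, and any model is the first term of a tower $M_1\leftarrow M_2\leftarrow\cdots$ of models, isomorphic away from $D$, in which every row generates an invertible sheaf on $M_m$ for large $m$. Locally such a row is a monomial in the $z_j$ times a nowhere vanishing vector, so $[\g]$ extends continuously to $M_m^{\log}$. We obtain a proper map
\[
\widehat M:=\varprojlim M_m^{\log}\longrightarrow\widehat X,
\]
and $S$ is dense in $\widehat M$.

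\subsection{The topology}\label{ss:places}
Let $p$ be a phased place. As $x$ is proper, $\Spec O$ maps to $X$, and composing with $\res$ gives a point $c\in C(\C)$, the \emph{centre} of $p$. Given a row $\g$, trivialise $\OO(d)$ near $c$ and choose an entry $g_j$ that generates the $O$-module spanned by all the entries. The \emph{value} of $\g$ at $p$ is
\begin{equation}\label{eq:value}
[\g](p)=\varphi(g_j)\,[\res(\g/g_j)]\in(\mathbb S_\g)_c .
\end{equation}
It does not depend on the choices. Let $\iota(p)$ be the family of these values.

\begin{prop}\label{prop:places}
\begin{enumerate}[label=(\alph*),nosep]
\item The map $\iota$ is a bijection from $\T$ onto $\widehat X_C$.
\item A sequence $u_i\in U$ converges to $\iota(p)$ if and only if every $g\in\OO_{X,\xi}$ is defined at $u_i$ for large $i$, and
\begin{equation}\label{eq:lim}
g(u_i)\to\res(g),\qquad\text{and}\qquad g(u_i)/|g(u_i)|\to\varphi(g)\ \text{ if }g(\xi)\ne0 .
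\end{equation}
In that case $\log|g(u_i)|/\log|f(u_i)|\to v(g)\in\R\cup\{\infty\}$.
\item If $\xi\in S$, then $\iota(p)$ has exactly one preimage in $\widehat M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y_0,\dots,y_b$ be the coordinates of $\PP^b$, and let $\Spec A=\{y_0\neq0\}\subset X$ be a chart containing the centre under consideration. Suppose that $\g\in A^l$ generates an ideal containing $f^m$. Homogenise $\g$ in degree $d$ and append the sections $f^{m+1}y_j^d$. The result is a row. Its new entries are negligible, both along a sequence tending to the centre and at a place with that centre. So we may use such tuples $\g$ as if they were rows.

An element $g\in A$ vanishes at $\xi$ if and only if the first coordinate of $[(g,f^m)](p)$ is zero for all $m$. If $g'(\xi)\neq0$, the values of $(g,g',f^m)$ and $(g',f^m)$ for large $m$ give $\res(g/g')$ and $\varphi(g')$. Thus $\iota$ is injective.

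Now let $u_i\in U$ converge to a point of $\widehat X_C$. For $g\in A$, each sequence $g(u_i)/f(u_i)^m$ has a limit in $\PP^1$. Let $\mathfrak p$ be the set of $g$ for which all these limits are zero. If $g\notin\mathfrak p$, then $|g(u_i)|\ge|f(u_i)|^m$ for some $m$ and all large $i$. Hence $\mathfrak p$ is a prime ideal not containing $f$, and it defines a point $\xi$ of $U$. For $g'\notin\mathfrak p$, the tuples $(g,g',f^m)$ and $(g',f^m)$ show that $g/g'$ and $g'/|g'|$ have limits along $u_i$. These limits depend only on the classes in $k(\xi)$. The elements with a finite limit form a valuation ring $O$, and the lower bound above gives $O[1/f]=k(\xi)$. We obtain a phased place satisfying \eqref{eq:lim}.

For any phased place $p$, condition \eqref{eq:lim} implies $u_i\to\iota(p)$, by \eqref{eq:value}. This proves (b) and the inclusion $\widehat X_C\subset\iota(\T)$. The last assertion of (b) follows by applying \eqref{eq:lim} to the functions $g^{a'}/f^a$.

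Suppose that $\xi\in S$. By properness, $p$ has a centre $c_m\in M_m(\C)$. The numbers $\varphi(z_j)$ define a point $q_m\in M_m^{\log}$ above $c_m$. These points are compatible, and $(q_m)\in\widehat M$ maps to $\iota(p)$ by \eqref{eq:value}. Every $\xi$ lies in some $S$, so (a) follows. Finally, any preimage of $\iota(p)$ is the limit of a sequence $u_i\in S$. Functions on $M_m$ that are regular at $c_m$ belong to $\OO_{S,\xi}$. By (b), $u_i\to q_m$ in $M_m^{\log}$ for each $m$. This proves (c).
\end{proof}

From now on we identify $\T$ with $\widehat X_C$. By (b), for a regular function $g$ near $c$, the function $p\mapsto v_p(g)$ is the continuous extension of $\log|g|/\log|f|$. In particular, $Z\cup\T_Z$ is closed in $U\cup\T$ whenever $Z$ is a closed $k$-subvariety of $U$. We also have
\begin{equation}\label{eq:flow}
[\g](h_\lambda p)=e^{\ii\lambda v_p(\g)}\,[\g](p),
\end{equation}
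so the flow is continuous.

\begin{ex}
For $f=x_1x_2$ on $\A^2$, the map $p\mapsto(v(x_1),\varphi(x_1))$ sends $\T^+$ onto the annulus $[0,1]\times S^1$. It takes $h_{2\pi}$ to the Dehn twist $(a,\theta)\mapsto(a,e^{2\pi\ii a}\theta)$.
\end{ex}

\begin{rmk}\label{rmk:count}
The set $\T$, with the topology induced by $\iota$, also makes sense for uncountable $k$, but Theorem \ref{thm:A}(i) then fails. Suppose that $X$ is irreducible of dimension at least $2$, that $f\ne0$ and that $C\neq\varnothing$. On a model of the nonsingular locus of $U$, choose a divisor $E$ above $C$ and a rational function $g/g'$ that restricts to a nonconstant function on $E$. The sets $\{v(g-ag')>v(g')\}$, for $a\in k$, are open and pairwise disjoint. All but finitely many are nonempty, as one sees by taking a general arc through a point of $E$ where $g/g'=a$. So $\T$ is not separable.
\end{rmk}

\section{The Milnor tube and its strata}\label{sec:strata}
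Fix a Whitney stratification of $U$ by irreducible $k$-varieties $S_1,\dots,S_d$, compatible with the given subvarieties $Z$. The usual construction works over $k$, because the points where a Whitney condition fails form a $k$-constructible set. Order the strata so that each $U_j=S_1\cup\dots\cup S_j$ is closed in $U$. Fix a tower of models for each stratum.

\subsection{Adapted charts}\label{ss:charts}
Let $M$ be a model and let $c\in M$ lie above $C$. Write the set $J$ of components of $D$ through $c$ as $J'\sqcup J''$, where $J'\ne\varnothing$ consists of those on which $x$ vanishes. In suitable holomorphic coordinates,
\begin{equation}\label{eq:chart}
f=\prod_{j\in J}z_j^{N_j},\qquad |x|=\omega\prod_{j\in J'}|z_j|^{a_j},
\end{equation}
with $N_j,a_j\ge1$ and $\omega$ smooth and positive. If $J''\ne\varnothing$, choose $j'\in J'$ and $j''\in J''$, and multiply $z_{j'}$ by $\omega^{1/a_{j'}}$ and $z_{j''}$ by $\omega^{-N_{j'}/(a_{j'}N_{j''})}$. This gives a $C^\infty$ chart in which \eqref{eq:chart} holds with $\omega=1$. We call the resulting charts \emph{adapted}. In them, $M^{\log}$ is still described by the polar coordinates $z_j=r_je^{\ii\theta_j}$.

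If $J''\neq\varnothing$, then $(|x|,f)$ is a submersion away from $D$. If $J''=\varnothing$, then $|x|\le|f|^\kappa$ near $c$ for some $\kappa>0$. By compactness there are $\eps_0>0$ and $N$ with the following property, on each stratum and on the complement of $D$ in its models:
\begin{equation}\label{eq:good}
\text{on $\{|x|\le\eps_0\}$, $f$ is a submersion, and so is $(|x|,f)$ where $|f|\le|x|^N$.}
\end{equation}
By Thom's first isotopy lemma \cite{Mat}, $T_{\eps,\delta}$ is the Milnor fibration whenever $\eps\le\eps_0$ and $0<\delta\le\eps^N$.

Put $\psi(r)=1/\log(1/r)$ and $\psi(0)=0$. Fix $\eta>0$ so small that $\psi(r)\le\eps_0$ and $r\le\psi(r)^N$ for $r\le\eta$. The inequalities
\[
|f|\le\eta,\qquad|x|\le\psi(|f|)
\]
define subsets $W\subset U$, $\hW\subset\widehat X$, $W(M)\subset M\setminus D$, $W^{\log}(M)\subset M^{\log}$ and $\hW(M)\subset\widehat M$. We call $r=|f|$ the \emph{level}. The space $\hW=W\sqcup\T$ is compact, and its part at level $r>0$ is the Milnor fibration $T_{\psi(r),r}$. We write $\partial W$ and $\partial W(M)$ for the subsets of $W$ and $W(M)$ where $|x|=\psi(r)$. For $Z\subset U$ we set $\hW_Z=(W\cap Z)\cup\T_Z$.

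The next lemma is a version with boundary of a special case of \cite{NO}.

\begin{lemma}\label{lem:log}
The map $(r,\sign f):W^{\log}(M)\to[0,\eta]\times S^1$ is a locally trivial fibration whose fibre is a compact manifold. A point at level $0$ lies in the boundary of its fibre if and only if $J''\neq\varnothing$ at that point.
\end{lemma}

\begin{proof}
A proper map of Hausdorff spaces that is locally on the source a product projection, with manifold fibres, is a locally trivial fibration \cite[Corollary 6.14]{Sie}. So we need only local product structures. At positive levels they follow from \eqref{eq:good}. At level $0$ we use an adapted chart. Since $\sign f$ is a submersion in the angular variables, it suffices to consider the radial ones.

An orthant is the disjoint union of the half-lines issuing from its boundary in the diagonal direction. Along each of them, any monomial involving all the variables increases from $0$ to $\infty$. Hence we have coordinates $(y',\alpha)$ on $\R_{\ge0}^{J'}$ and $(y'',\beta)$ on $\R_{\ge0}^{J''}$. Here $y'$ and $y''$ lie in the boundaries of the orthants, which are Euclidean spaces, and
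\[
\alpha=\prod_{J'}r_j^{N_j},\qquad\beta=\prod_{J''}r_j^{N_j},\qquad r=\alpha\beta .
\]
If $J''=\varnothing$, then $|x|\le\psi(r)$ holds near the point, and $(y',r)$ is a product structure.

Otherwise, $|x|\le\psi(r)$ reads $\alpha\le a(y',r)$, where $a$ is continuous and $a(y',0)=0$. Near the point we have $a(y',r)\ge\psi(r)^{\max N_j}$. So $\beta_0(y',r)=r/a(y',r)$ extends continuously by $0$ at $r=0$. Then $(y',y'',\beta-\beta_0,r)$ is a product structure, with $\beta-\beta_0\ge0$. Its inverse is continuous at $r=0$ because $\alpha\le a(y',r)$.
\end{proof}

\subsection{Trivial completions}
Let $V\to(0,\eta]$ be a proper map, with finitely many marked closed subsets of $V$. A \emph{completion} of $V$ is a compact metrizable space $Y\to[0,\eta]$ whose part above $(0,\eta]$ is $V$, with $V$ dense in $Y$. The marked subsets of $Y$ are the closures of those of $V$. A surjection between completions is \emph{admissible} if it preserves the level and maps each marked subset onto the corresponding one. A completion is \emph{trivial} if it is admissibly homeomorphic to a product $F\times[0,\eta]$ whose marked subsets are products. For $V=W^+$ we mark the sets $W^+\cap U_j$.

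An \emph{$\eps$-map} is a map whose fibres have diameter less than $\eps$. Between compact metric spaces, $\eps$-maps form an open set. Uniform limits of admissible maps are admissible. Baire's theorem therefore gives the following principle.
\begin{itemize}
\item[$(*)$] Let $\mathcal E$ be a nonempty family of admissible maps $Y\to Y'$. If the $\eps$-maps are dense in $\mathcal E$ for every $\eps>0$, then the closure of $\mathcal E$ contains a homeomorphism.
\end{itemize}
The next lemma is a level-preserving form of Brown's theorem \cite{Bro}. Its proof follows Ancel \cite{Anc}.

\begin{lemma}\label{lem:brown}
Let $Y_1\leftarrow Y_2\leftarrow\cdots$ be trivial completions of $V$, with continuous maps that are the identity on $V$. Then $Y=\varprojlim Y_m$ is a trivial completion, admissibly homeomorphic to $Y_1$.
\end{lemma}

\begin{proof}
In trivialisations, a map $Y_{m'}\to Y_m$ is a continuous family $(p_r)_{0\le r\le\eta}$ of maps between the fibres, and $p_r$ is a homeomorphism for $r>0$. Replacing $p_r$ by $p_{\max(r,\delta)}$ shows that it is a uniform limit of admissible homeomorphisms.

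Let $\pi_m:Y\to Y_m$ be the projections. Let $\mathcal E$ consist of the maps $H\pi_m$, where $H:Y_m\to Y_1$ is an admissible homeomorphism. For large $m'$, the projection $\pi_{m'}$ is an $\eps$-map. Approximating $Y_{m'}\to Y_m$ by an admissible homeomorphism $H'$, we approximate $H\pi_m$ by the $\eps$-map $HH'\pi_{m'}$. Now apply $(*)$.
\end{proof}

\begin{prop}\label{prop:stratum}
For each stratum $S=S_j$, there are a compact manifold $F_M$ and a level-preserving open embedding $\hW_S^+\to F_M\times[0,\eta]$. A point of $\T_S^+$ is mapped into $\partial F_M\times\{0\}$ if and only if $v(x)=0$. In particular, $\hW^+$ is a completion of $W^+$ with marked subsets $\hW^+_{U_j}$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:log} and \ref{lem:brown}, $\hW(M)^+=\varprojlim W^{\log}(M_m)^+$ is a trivial completion $F_M\times[0,\eta]$. It maps to $\hW^+_{U_j}$, in which $\hW^+_S$ is open. Above $\hW_S^+$ this map is proper, and it is bijective by Proposition \ref{prop:places}(c). This gives the embedding.

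The set $\partial F_M\times[0,\eta]$ is the closure of $\partial W(M)^+$, along which $\log|x|/\log|f|\to0$. So $v(x)=0$ at its points of level $0$. Conversely, if $v(x)=0$, then $J''\neq\varnothing$ at the centre of the place on every $M_m$. By Lemma \ref{lem:log}, its image in every $M_m^{\log}$ lies in the closure of $\partial W(M)^+$. Hence so does the place itself.
\end{proof}

\section{The singular case}\label{sec:sing}
In this section we prove that the completion $\hW^+$ is trivial.

\subsection{A dominating completion}
We embed $X$ and the bundles $\mathbb S_\g$ semialgebraically in Euclidean spaces. A \emph{cusp} is a set $\Lambda=\{(\eps,r):0<\eps\le\eps',\ 0<r\le\eps^{N'}\}$ with $\eps'\le\eps_0$ and $N'\ge N$. Put
\[
\mathcal V_\Lambda=\{(u,\eps)\in U\times\R:(\eps,f(u))\in\Lambda,\ |x(u)|\le\eps\}.
\]
This is a bounded semialgebraic set, proper over $\Lambda$. Every cusp contains the curve $\eps=\psi(r)$ for small $r$, and the part of $\mathcal V_\Lambda$ above this curve is $W^+$ at those levels.

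\begin{lemma}\label{lem:cusp}
Let $G:\mathcal V_\Lambda\to\R^l$ be bounded, continuous and semialgebraic. After shrinking the cusp, there are a compact set $F'$ and a semialgebraic homeomorphism $\Psi:F'\times\Lambda\to\mathcal V_\Lambda$ over $\Lambda$ with two properties. Each $U_j$ corresponds to a product $F'_j\times\Lambda$, and $G\Psi(\cdot,\eps,r)$ converges uniformly as $\eps\to0$.
\end{lemma}

\begin{proof}
We first treat one parameter, over any real closed field. Let $V$ be a bounded semialgebraic set with finitely many marked semialgebraic subsets and a proper semialgebraic function $r:V\to(0,\eta_0]$. Let $G$ be bounded, continuous and semialgebraic on $V$. The closure of the graph of $(r,G)$ has a semialgebraic triangulation, compatible with the marked subsets, such that $r$ is affine on each simplex \cite[Theorem 4.5]{Cos}.

Choose $\eta'>0$ smaller than every positive value of $r$ at a vertex. A point at level $\eta'$ is uniquely of the form $(1-\tau)y_0+\tau y_1$ with $0<\tau<1$, where $y_0$ lies in a simplex whose vertices have level $0$, and $y_1$ in one whose vertices have positive level. The segments
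\[
s\longmapsto(1-s\tau)y_0+s\tau y_1,\qquad0<s\le1,
\]
trivialise $V$ and its marked subsets over $(0,\eta']$. In this trivialisation $G$ extends continuously to $r=0$.

Apply this to $\mathcal V_\Lambda$ over the real closed field of germs at $0^+$ of semialgebraic functions of $\eps$. By uniform continuity, we may decrease $\eta'$ to a power $\eps^{N'}$ so that $G$ varies by less than $\eps$ along each segment. For small real $\eps$ we obtain a semialgebraic family of trivialisations in the variable $r\in(0,\eps^{N'}]$ with this bound. After decreasing $\eps'$, the family and its inverse are jointly continuous \cite[Chapter 6, \S2]{vdD}. Now apply the one-parameter case over $\R$, with parameter $\eps$, to the part of $\mathcal V_\Lambda$ above $r=\eps^{N'}$. The composite of the two trivialisations is $\Psi$.
\end{proof}

\begin{prop}\label{prop:dom}
There are a trivial completion $P$ of $W^+$ and a continuous map $\pi:P\to\hW^+$, equal to the identity on $W^+$, such that $\pi^{-1}(\hW^+_{U_j})$ is the closure of $W^+\cap U_j$ for every $j$.
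\end{prop}

\begin{proof}
We construct $\Psi_m:F'_m\times\Lambda_m\to\mathcal V_{\Lambda_m}$ by induction. Let $\pr_m$ be the first component of $\Psi_m^{-1}$. Apply Lemma \ref{lem:cusp} to the map formed by $\pr_{m-1}$ (if $m>1$) and by $[\g]$ for the first $m$ rows. Then $\Psi_m$ trivialises $W^+$ at small levels, and Thom's lemma extends this trivialisation to $(0,\eta]$. Adding the level $0$ gives a trivial completion $Y_m=F'_m\times[0,\eta]$.

By construction, the identity of $W^+$ extends to a map $Y_m\to Y_{m-1}$, and $[\g]$ extends to $Y_m$ for the first $m$ rows. So $P=\varprojlim Y_m$ maps to $\hW^+$, and $P$ is trivial by Lemma \ref{lem:brown}.

The closure of $W^+\cap U_j$ maps into the closed set $\hW^+_{U_j}$. Conversely, let $q\in P$ have level $0$, with $\pi(q)\in\T_{U_j}$, and let $u_i\in W^+$ tend to $q$. Let $\rho$ be the norm of a tuple of sections defining the closure of $U_j$ in $X$. By Proposition \ref{prop:places}(b), $\rho(u_i)$ is eventually smaller than any power of the level of $u_i$.

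Fix $m$. On $\mathcal V_{\Lambda_m}$, let $\Delta$ be the distance from $\pr_m$ to the subset $F'_{m,j}$ corresponding to $U_j$, with $\Delta=1$ if that subset is empty. The function $r\Delta$ extends continuously by zero to the compact closure of $\mathcal V_{\Lambda_m}$, and it vanishes wherever $\rho$ does. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives $(r\Delta)^a\le c\rho$ for some $a,c>0$. Therefore $\Delta(u_i)\to0$. So the image of $q$ in each $Y_m$ lies in the closure of $W^+\cap U_j$, and hence so does $q$.
\end{proof}

\subsection{Shrinking the fibres}
We use Bing's shrinking method, see \cite{Dav}, with two standard tools.

The first is a consequence of the Edwards--Kirby theorem \cite[Theorem 5.1]{EK}. Let $\Omega$ be open in a compact manifold $F_M$, and let $K'\subset\Omega$ be compact. To every open embedding $e:\Omega\to F_M$ close enough to the inclusion, one can assign a homeomorphism $\bar e$ of $F_M$ that equals $e$ on $K'$ and is supported in a fixed compact subset of $\Omega$. The assignment is continuous and takes the inclusion to the identity.

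The second is the Thom--Mather tubular structure \cite{Mat}. Let $F$ be the part of $W^+$ at level $\eta$, and let $F_j=F\cap S_j$. Choose the tubes to be compatible with $|x|$ near the boundary, as \eqref{eq:good} allows. Then each relatively compact open set $\Omega'\subset F_j$ has an open neighbourhood in $F\setminus U_{j-1}$ which is the open mapping cylinder of a fibre bundle $E\to\Omega'$. The fibre is compact, possibly empty, and the structure group preserves the strata. We write the points of this cylinder as $(e,\tau)$ with $e\in E$ and $\tau\ge0$, where $(e,0)$ is the image of $e$ in $\Omega'$.

\begin{thm}\label{thm:ray}
The completion $\hW^+$ of $W^+$ is trivial.
\end{thm}

\begin{proof}
Write $P=F\times[0,\eta]$. The map $\pi$ is onto, and $\pi^{-1}(\hW^+_{S_j})=F_j\times[0,\eta]$. Let $Q_j$ be the quotient of $P$ in which the fibres of $\pi$ above $\hW^+_{U_j}$ are collapsed to points. These quotients are completions of $W^+$, with $Q_0=P$ and $Q_d=\hW^+$. It suffices to show that $Q_{j-1}$ and $Q_j$ are admissibly homeomorphic.

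Let $q:Q_{j-1}\to Q_j$ be the quotient map. Note that $Q_{j-1}$ contains $(F\setminus U_{j-1})\times[0,\eta]$ as an open set. The nontrivial fibres of $q$ lie in $F_j\times\{0\}$, above $Y=\T^+_{S_j}$. We claim that for every $\eps>0$ there is an admissible homeomorphism $H$ of $Q_{j-1}$ such that
\begin{equation}\label{eq:bing}
\operatorname{dist}(qH,q)<\eps\qquad\text{and}\qquad\operatorname{diam}H(q^{-1}(y))<\eps\ \text{ for all }y\in Q_j .
\end{equation}
Granting this, apply $(*)$ to the maps $qH_0^{-1}$, where $H_0$ runs over the admissible homeomorphisms of $Q_{j-1}$. If $H$ satisfies \eqref{eq:bing} with a small enough constant, then $qH^{-1}H_0^{-1}$ is an $\eps$-map close to $qH_0^{-1}$. So the claim proves the theorem.

\emph{Step 1: reduction to a compact set.} The points of $Q_j$ whose fibre has diameter at least $\eps$ form a compact subset of $Y$. Let $K$ be a compact neighbourhood of it in $Y$. Above the closure of $Y\setminus K$ in $Q_j$, all fibres have diameter less than $\eps$. By compactness there is $\delta\in(0,\eps)$ such that the preimage of the $\delta$-ball around any $y\in Y\setminus K$ has diameter less than $\eps$.

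\emph{Step 2: an isotopy of the stratum.} Use Proposition \ref{prop:stratum} to regard $Y$ as an open subset of $F_M$. Let $\sigma_s:F_j\to F_M$ be the composite
\[
F_j\times\{s\}\xrightarrow{\ \pi\ }\hW^+_{S_j}\subset F_M\times[0,\eta]\longrightarrow F_M .
\]
This family is continuous in $s$. The map $\sigma_s$ is an open embedding for $s>0$, and $\sigma_0$ is the restriction $F_j\to Y$ of $q$.

Choose a compact neighbourhood $K'$ of $K$ in $Y$, and a relatively compact open set $\Omega\subset Y$ containing $K'$. For small $s_0$ we have $\overline\Omega\times[0,s_0]\subset\hW^+_{S_j}$. Since $\pi$ is proper, the sets $\sigma_s^{-1}(\overline\Omega)$ for $s\le s_0$ lie in one compact set $L\subset F_j$, and $\overline\Omega\subset\sigma_s(F_j)$. On $L$ we have $\sigma_s\to\sigma_0$ uniformly.

For $0<s\le s_1\le s_0$, the maps $e_s=\sigma_s\sigma_{s_1}^{-1}:\Omega\to F_M$ are open embeddings. They tend uniformly to the inclusion as $s_1\to0$. For small $s_1$, put
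\[
\chi_s=\sigma_{s_1}^{-1}\,\bar e_s\,\sigma_{s_1},\qquad0<s\le s_1,
\]
extended by the identity outside $\sigma_{s_1}^{-1}(\Omega)$. This is an isotopy of $F_j$ supported in $L$, and $\chi_{s_1}$ is the identity. On $L$, the maps $\sigma_0\chi_s$, $\sigma_{s_1}\chi_s=\bar e_s\sigma_{s_1}$, $\sigma_{s_1}$ and $\sigma_0$ are uniformly close to one another when $s_1$ is small. Also, $\sigma_0(L)$ is a compact subset of $Y$. We may therefore fix $s_1$ so that, for all $s\le s_1$,
\[
\operatorname{dist}(q\chi_s,q)<\delta/2\ \text{ in }Q_j,\qquad\sigma_s(\sigma_0^{-1}K)\subset K' .
\]
On $\sigma_0^{-1}K$ we then have $\chi_s=\sigma_{s_1}^{-1}\sigma_s$. As $s\to0$, this converges uniformly to $\sigma_{s_1}^{-1}\sigma_0$, which is constant on the fibres of $q$. So for some $s_2<s_1$, the map $\chi_{s_2}$ sends every fibre above $K$ to a set of diameter less than $\eps$. By Step 1 it does the same for the fibres above $Y\setminus K$.

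\emph{Step 3: extension.} Reparametrise the isotopy as $\chi^t$, $t\ge0$, with $\chi^0=\chi_{s_2}$ and $\chi^t$ the identity for $t\ge1$. Let $\Omega'\supset L$ be relatively compact and open in $F_j$. By the covering homotopy theorem \cite[Theorem 11.3]{Ste}, $\chi^t$ lifts to bundle automorphisms $\tilde\chi^t$ of $E\to\Omega'$. They are the identity for $t\geq1$ and above the complement of $L$. For $\kappa>0$ put
\[
H(e,\tau,r)=\bigl(\tilde\chi^{\max(\tau,r)/\kappa}(e),\tau,r\bigr),\qquad H(y,r)=\bigl(\chi^{r/\kappa}(y),r\bigr)\ \text{ for }y\in\Omega',
\]
and extend $H$ by the identity. This map has compact support in $(F\setminus U_{j-1})\times[0,\eta]$, so it is an admissible homeomorphism of $Q_{j-1}$. It equals $\chi_{s_2}$ on $F_j\times\{0\}$. As $\kappa\to0$, its support shrinks into $L\times\{0\}$, so $\operatorname{dist}(qH,q)<\delta$ for small $\kappa$. This proves \eqref{eq:bing}.
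\end{proof}

\section{The topological Milnor fibration}\label{sec:top}

\subsection{Extension of the flow}
A complex Whitney stratification satisfies Verdier's condition $(w)$ \cite{Tei}. We use the following facts about rugose stratified vector fields \cite[\S4]{Ver}. They are continuous and are stable under smooth partitions of unity. They integrate to continuous local flows that preserve the strata. Smooth vector fields have rugose lifts through maps that are submersive on the strata.

\begin{prop}\label{prop:flow}
The flow $h_\lambda$ extends to a continuous flow on $\hW$ that preserves the level and the sets $\hW_{S_j}$, and multiplies $\sign f$ by $e^{\ii\lambda}$.
\end{prop}

\begin{proof}
Fix a Riemannian metric on $\PP^b\times\C^n$ and connections $\nabla$ on the bundles $\OO(d)$. For a row $\g$ put $\nu_\g=\log|\g|/\log|f|$. We look for a sequence $\eta_m\downarrow0$ and a stratified vector field $\zeta$ along $W$ such that
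\begin{enumerate}[label=(\arabic*),nosep]
\item $df(\zeta)=\ii f$;
\item $\zeta(|x|)=0$ on $\partial W$;
\item at levels $r\le\eta_m$, we have $|\zeta|<1/m$ and $|\nabla_\zeta\g-\ii\nu_\g\g|<|\g|/m$ for the first $m$ rows.
\end{enumerate}

First we find such a vector at each point. Conditions (1) and (2) alone can be met by \eqref{eq:good}. Given $m$, take for each stratum a model in its tower on which the first $m$ rows generate invertible sheaves. Cover its part above $C$ by finitely many small adapted charts. They cover $W(M)$ at small levels, and at small levels those with $J''=\varnothing$ do not meet $\partial W(M)$. In such a chart put
\[
\zeta=\sum_{j\in J}\lambda_j\,\partial_{\theta_j},\qquad\lambda_j=\frac{\log r_j}{\log|f|}.
\]
Since $\sum N_j\lambda_j=1$, conditions (1) and (2) follow from \eqref{eq:chart}. Since $r_j\log r_j$ is bounded, $|\zeta|=O(1/|\log r|)$. Write $\g=\prod z_j^{m_j}\,\mathbf w$ with $\mathbf w$ smooth and nowhere zero. Then
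\[
\nabla_\zeta\g=\ii\Bigl(\sum m_j\lambda_j\Bigr)\g+O\bigl(|\g|/|\log r|\bigr),\qquad\nu_\g=\sum m_j\lambda_j+O\bigl(1/|\log r|\bigr).
\]
So (3) holds if $\eta_m$ is small enough.

Next let $u\in W\cap S_j$. Complete $f$, or $(f,|x|)$ if $u\in\partial W$, to a smooth map on the ambient manifold that restricts to a chart of $S_j$ at $u$. Near $u$ this map is submersive on all strata. Lift the vector field whose $f$-component is $\ii f$ and whose other components are the constants given by the vector chosen at $u$. The lift is rugose and extends that vector. It satisfies (1), (2) and, by continuity, (3) near $u$. The three conditions are convex, so a partition of unity gives a rugose field $\zeta$ satisfying them. Its flow preserves the compact level sets of $W$ and is therefore complete.

It remains to check continuity at level $0$. Let $u_i\in W$ tend to $p\in\T$. By (3), over any bounded time interval the trajectory of $u_i$ has length $o(1)$. Along it, in a local frame, each row satisfies
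\[
\frac{d\g}{d\lambda}=\ii\nu_\g\g+o(|\g|).
\]
Hence $\log|\g|$ varies by $o(1)$, and $\nu_\g=v_p(\g)+o(1)$. It follows that $[\g](h_\lambda u_i)\to e^{\ii\lambda v_p(\g)}[\g](p)$, uniformly for bounded $\lambda$. By \eqref{eq:flow}, this limit is $[\g](h_\lambda p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
By Theorem \ref{thm:ray}, we may write $\hW^+=F\times[0,\eta]$, compatibly with the strata. Then $h_{2\pi}(y,r)=(h^r(y),r)$, where $(h^r)$ is an isotopy of stratum-preserving homeomorphisms of $F$. The flow identifies $\hW$ with the quotient of $F\times[0,\eta]\times[0,2\pi]$ by $(y,r,2\pi)\sim(h^r(y),r,0)$. The map
\[
(y,r,\lambda)\longmapsto\Bigl(\bigl(h^{r+(\eta-r)\lambda/2\pi}\bigr)^{-1}h^r(y),\,r,\,\lambda\Bigr)
\]
takes this relation to the one defined by $h^\eta$ at every level. It therefore induces a stratum-preserving homeomorphism
\begin{equation}\label{eq:product}
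\hW\simeq T_{\psi(\eta),\eta}\times[0,\eta]\qquad\text{over }S^1\times[0,\eta].
\end{equation}
Its restriction to level $0$ is the required homeomorphism. In each fibre it restricts to homeomorphisms between the strata, which are manifolds, so it matches their boundaries. By Proposition \ref{prop:stratum} and the invariance of $v$ under the flow, it takes $\{v(x)=0\}$ onto $\{|x|=\psi(\eta)\}$.
\end{proof}

\begin{rmk}
Let $U$ be nonsingular and irreducible, and let $M$ be a model of $U$. Proposition \ref{prop:places}(c) gives a map $\hW\to W^{\log}(M)$ that is the identity on $W$. By \eqref{eq:product} and Lemma \ref{lem:log}, its restriction to $\T$ is a uniform limit of homeomorphisms over $S^1$ onto the part of $M^{\log}$ above $C$. That part is the model used in \cite{CFP}. The numbers $N_jv(z_j)$ are the coordinates of a point of a standard simplex, and the flow turns $z_j$ at speed $v(z_j)$. This is A'Campo's monodromy on his second model. Thus $\T$ plays the role of both models at once.
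\end{rmk}

\subsection{Functoriality and periodic points}
An arc $\gamma\in X(\C[[s]])$ with $\gamma(0)\in C$ and $\ord_sf(\gamma)=m<\infty$ defines a point of $\Talg$. Its support is the image of the generic point, $O$ consists of the functions of nonnegative order, and $\Phi$ is the leading coefficient. We denote the associated phased place by $p_\gamma$. Its valuation is $\ord_s/m$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The flow is continuous by \eqref{eq:flow}, and it lifts the rotation because $v(f)=1$.

For (i), restrict a place along $k(\phi(\xi'))\subset k(\xi')$. This is functorial and commutes with the flows. If $u_i\in U'$ tends to $p'$, then $\phi(u_i)$ tends to the restricted place, by Proposition \ref{prop:places}(b). Since $U'$ is dense and the spaces are metrizable, the map is continuous.

For (ii), a place is fixed by $h^m_{2\pi}$ if and only if $mv$ takes integer values on $k(\xi)^*$. The place of an arc of contact order $m$ has this property and satisfies $v(x)>0$. Conversely, suppose that $mv$ is integral and $v(x)>0$. Then $v$ is discrete, and its residue field is countable, so it embeds in $\C$ over $k$. By Cohen's theorem, $k(\xi)$ embeds in $\C((s))$ over $k$ with $\ord_s=mv$. The resulting point of $X(\C((s)))$ is an arc with origin in $C$, because $x$ is proper and $v(x)>0$. Its contact order is $m$.
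\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $b=0$ and $x_0=0$. Fix an integer $e>N$. Let $X'$ be the closure of the image of $U$ under $x'=(x,x^{\otimes e}/f)$, and let $C'$ be its intersection with the origin. Then $X'\setminus f^{-1}(0)=U$ and
\[
|x'|^2=|x|^2+|x|^{2e}/|f|^2 .
\]
For small $\eps'$, it follows that $T'_{\eps',\delta}=T_{\eps,\delta}$, where $\eps^2+\eps^{2e}/\delta^2=\eps'^2$. If $\eps^N<\delta$, the left-hand side is less than $\delta^{2/N}+\delta^{2e/N-2}$, which is impossible for small $\delta$. So $\delta\le\eps^N$, and $X'$ and $X$ have the same Milnor fibration.

Let $h$ be the monodromy given by $h_{2\pi}$ on $\T'$. A point of $\T'$ is also a phased place of $X$, and it satisfies $v(x)\ge1/e>0$. By Theorem \ref{thm:B}(ii), a fixed point of $h^m$ gives an arc through $x_0$ of contact order $m$. If $f\in\mathfrak m_{x_0}^\nu$, every such arc has contact order at least $\nu$.
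\end{proof}

\section{The motivic Milnor fibre}\label{sec:mot}
A row $\g$ of length $l$ defines a map $\T\to\PP^{l-1}(\C)$. We call a subset of $\T$ \emph{constructible} if it is the preimage of a $k$-constructible set under such a map. Taking tensor products of rows shows that these subsets form a Boolean algebra. By \eqref{eq:flow}, they are invariant under the flow.

Let $K_0^{\hat\mu}(\Var_k)$ be the Grothendieck ring of varieties with a good action of the group $\hat\mu$ of roots of unity, with $\LL$ not inverted. Hrushovski and Kazhdan define an additive invariant $\Vol$, with values in this ring, of semialgebraic sets over $k((t))$ in the valued-field sense \cite{HK}, \cite[Theorem 2.5.1]{NP}. Let $K$ be the field of Puiseux series in $t$ over $k$, and put
\[
\mathcal F=\{\gamma\in X(K):f(\gamma)=t,\ \ord_tx_j(\gamma)>0\text{ for all }j\}.
\]
We use two results of Nicaise and Payne \cite[Theorem 2.6.1 and Corollary 2.6.2]{NP}.
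\begin{itemize}
\item For nonsingular $X$, the class $\Vol(\mathcal F)$ lifts the motivic nearby fibre of Denef and Loeser with support in $C$, which is the motivic Milnor fibre when $C$ is a point. For singular $X$ it is taken as the definition.
\item Let $M$ be nonsingular and let $D=f^{-1}(0)$ have simple normal crossings, with strata $D_J^\circ$ and their Denef--Loeser covers $\widetilde D^\circ_J$. For a constructible set $B_M\subset D$, the points with $f=t$ that specialise into $B_M$ have volume
\begin{equation}\label{eq:snc}
\sum_{J\neq\varnothing}(1-\LL)^{|J|-1}\bigl[\widetilde D_J^\circ|_{B_M}\bigr].
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii) and (iii)]
Each $\gamma\in\mathcal F$ is an arc in some $s=t^{1/m}$, so it defines a place $p_\gamma\in\T$. Let $B\subset\T$ be the preimage of $\Gamma\subset\PP^{l-1}$ under a row $\g$. Then $p_\gamma\in B$ if and only if the point $(g_1(\gamma):\dots:g_l(\gamma))$ specialises into $\Gamma$. This is a semialgebraic condition over $k((t))$, so we may put
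\[
\vol(B)=\Vol\{\gamma\in\mathcal F:p_\gamma\in B\}.
\]
This measure is additive, and $\vol(\T)=\Vol(\mathcal F)$.

Let $U$ be nonsingular and irreducible, and let $M$ be a model of $U$. Above $D_J^\circ$, the space $M^{\mathrm{alog}}$ is the product $L_J^\star$ of the punctured normal bundles of the components of $D$. The leading term of $f$ defines a map $f_J:L_J^\star\to\C^*$. The centre of a place and the numbers $\Phi(z_j)$ define a map from $\Talg$ to the part of $M^{\mathrm{alog}}$ above $C$, which takes $f^{\mathrm{alg}}$ to the $f_J$. This map is onto, since the point with coordinates $(w_j)$ above $c\in D_J^\circ$ is the image of any arc through $c$ with $z_j=w_js$.

Suppose that $B$ consists of the places centred in a constructible set $B_M\subset M$ above $C$. This is the case for $B=\T$, and for any constructible $B$ on a model where its row generates an invertible sheaf. Then $\vol(B)$ is given by \eqref{eq:snc}. Taking the fibre over $1$ identifies the Grothendieck ring used in \cite{CFP} with $K_0^{\hat\mu}(\Var_k)$, see \cite[\S\S2--3]{GLM}. Under this identification, \eqref{eq:snc} becomes
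\[
-\sum_{J\ne\varnothing}(-1)^{|J|}\bigl[f_J:L_J^\star|_{B_M}\to\C^*\bigr],
\]
which is the reduction defined in \cite[\S4.4]{CFP}. This proves (ii).

For (iii), write $\Phi=|\Phi|\varphi$. Since $\R_{>0}$ is divisible, the morphism $|\res|:O^*\to\R_{>0}$ extends to $k(\xi)^*$. Its extensions form a torsor under $\Hom(k(\xi)^*/O^*,\R_{>0})$, which is a power of $\R_{>0}$ with exponent the rational rank of $O$. So these torsors are the fibres of $\Talg\to\T$, and $\varphi(f)=\Phi(f)/|\Phi(f)|$.
\end{proof}

\end{document}
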